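\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the large deviations principle\\ for the Ablowitz--Ladik lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

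\begin{document}
\maketitle

\begin{abstract}
Mazzuca and Memin proved a large deviations principle for the eigenvalues of the Lax matrix of the Ablowitz--Ladik lattice under a Generalized Gibbs ensemble, and identified their limiting distribution. We give a short proof of these results, for every $\beta>0$ and every continuous potential. A single cut of the Killip--Nenciu matrix compares the partition function of the lattice with a ratio of two partition functions of the Circular beta ensemble. This determines the free energy and shows that it is smooth. The G\"artner--Ellis theorem then gives the large deviations principle, and differentiation gives the unique minimizer of its rate function.
\end{abstract}

\section{Introduction}

Let $N$ be even and let $\D$ be the open unit disc. The equations
\[
 i\dot\alpha_j=2\alpha_j-(1-|\alpha_j|^2)(\alpha_{j-1}+\alpha_{j+1}),\qquad \alpha_{j+N}=\alpha_j,
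\]
define a flow on $\D^N$, known as the periodic defocusing Ablowitz--Ladik (AL) lattice \cite{AL}. It is an integrable lattice version of the cubic Schr\"odinger equation. Throughout, $N\to\infty$ along even integers.

\paragraph{Conserved quantities.}
For $|\alpha_j|\le1$ put
\[
 \rho_j=\sqrt{1-|\alpha_j|^2},\qquad
 \Xi_j=\begin{pmatrix}\overline\alpha_j&\rho_j\\ \rho_j&-\alpha_j\end{pmatrix}.
\]
The Lax matrix of the lattice \cite{Nenciu} is the unitary matrix $\cE=\cE(\alpha_1,\dots,\alpha_N)=\cL\cM$, where
\[
 \cL=\diag(\Xi_1,\Xi_3,\dots,\Xi_{N-1}),\qquad
 \cM=\begin{pmatrix}
 -\alpha_N&&&&\rho_N\\
 &\Xi_2\\
 &&\ddots\\
 &&&\Xi_{N-2}\\
 \rho_N&&&&\overline\alpha_N
 \end{pmatrix}.
\]
The flow preserves the spectrum of $\cE$ and the product $\prod_j\rho_j^2$.

We identify $\T=\R/2\pi\mathbb Z$ with the unit circle. We write $C(\T)$ for the real continuous functions with the supremum norm, and $\cP(\T)$ for the probability measures with the weak topology. The space $\cP(\T)$ is compact, and we fix any distance $d$ that induces its topology. For $\beta>0$ and $V\in C(\T)$, the Generalized Gibbs ensemble is the probability measure on $\D^N$
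\begin{equation}\label{eq:GGE}
 \di\mathbb P^{V,\beta}_{AL,N}=\frac1{Z_N^{AL}(V,\beta)}\,e^{-\Tr V(\cE)}\prod_{j=1}^N(1-|\alpha_j|^2)^{\beta-1}\,\di^2\alpha_j .
\end{equation}
The object of interest is $\mu_N(\cE)=\frac1N\sum_{j=1}^N\delta_{\theta_j}$, where the $e^{i\theta_j}$ are the eigenvalues of $\cE$.

Random elements $\xi_N$ of $\cP(\T)$ satisfy a large deviations principle (LDP) at speed $N$ with good rate function $J:\cP(\T)\to[0,\infty]$ if the sets $\{J\le a\}$ are compact and, for every Borel set $B$,
\[
 -\inf_{B^\circ}J\le\liminf_{N}\frac1N\log\mathbb P(\xi_N\in B)\le\limsup_N\frac1N\log\mathbb P(\xi_N\in B)\le-\inf_{\overline B}J .
\]
We give a new proof of the next two theorems, which are due to Mazzuca and Memin \cite[Theorems 1.4 and 1.5]{MM}.

\begin{theorem}\label{thm:main}
Fix $\beta>0$ and $V\in C(\T)$, and sample $\cE$ from $\mathbb P^{V,\beta}_{AL,N}$. Then:
\begin{enumerate}[a.]
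\item an LDP at speed $N$ holds for $\mu_N(\cE)$, with a good convex rate function $J^V_\beta$;
\item $J_\beta^V$ has exactly one minimizer $\nu^V_\beta$;
\item $\mu_N(\cE)\to\nu_\beta^V$ almost surely and in $L^1$.
\end{enumerate}
\end{theorem}

In point c, the almost sure convergence holds under any coupling of the different values of $N$, and convergence in $L^1$ means $\E[d(\mu_N(\cE),\nu^V_\beta)]\to0$.

The limit is described by the Circular beta ensemble at high temperature. Let $\di m=\di\theta/2\pi$ and $\la g,h\ra=\int_\T gh\,\di m$. By a \emph{density} we always mean a probability density with respect to $m$. Set
\[
 w(\theta)=-2\log|1-e^{i\theta}|,\qquad Kg(\theta)=\int_\T w(\theta-\varphi)g(\varphi)\,\di m(\varphi),
\]
and, for a density $q$,
\begin{equation}\label{eq:functional}
 \cF_\beta^V(q)=\frac\beta2\la q,Kq\ra+\la V,q\ra+\la\log q,q\ra\in(-\infty,+\infty].
\end{equation}
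This is the functional $f_\beta^V$ of \cite{MM}, minus the constant $\beta\log2$. It has a unique minimizer $p_\beta^V$, and $\mu_\beta^V=p_\beta^V m$ is the equilibrium measure of the Circular ensemble \cite{HL}.

\begin{theorem}\label{thm:relation}
Let $V,f\in C(\T)$. At every $\beta>0$ the derivative below exists, and
\[
 \int_\T f\,\di\nu_\beta^V=\partial_\beta\Big(\beta\int_\T f\,\di\mu^V_\beta\Big).
\]
\end{theorem}

The comparison between Generalized Gibbs ensembles and beta ensembles goes back to Spohn's work on the Toda chain \cite{SpohnToda}. For the AL lattice, Spohn \cite{SpohnAL} and Grava and Mazzuca \cite{GrM} found the formula for the free energy (Theorem \ref{thm:free} below), and obtained the density of states by differentiating it in $V$. That formula and that last step are theirs. The justification in \cite{GrM} uses transfer operators and requires a polynomial potential, as does the later study of fluctuations in \cite{MMclt}. For the Toda chain, Grava, Guionnet, Kozlowski and Little \cite{GGKL} have recently obtained an explicit rate function by a quite different route, the separation of variables.

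The proof for continuous potentials in \cite{MM} adapts the method of Guionnet and Memin \cite{GuM}, and has three stages. The LDP is first obtained by subadditivity. Next, the Killip--Nenciu matrix is approximated by a direct sum of many AL matrices. This takes eigenvalue perturbation inequalities, a coupling of the entries and an exponential moment bound, and it yields a variational formula linking the two rate functions. Last, the minimizers of $J_\beta^V$ are followed as $\beta$ varies, and a continuous choice among them is used to prove uniqueness. The resulting statement, \cite[Lemma 4.1]{MM}, is formulated for almost every $\beta$.

None of these three stages is needed here. We replace them by one inequality between partition functions at finite $N$ (Lemma \ref{lem:cut}) and one application of the implicit function theorem (Lemma \ref{lem:smooth}). Together they show that the free energy exists and is smooth in $(V,\beta)$, and both theorems follow from this. The inequality rests on a perturbation of bounded rank and on the bound $(1-|\alpha|^2)^h\le1$. Both also appear in \cite{MM}, the second in the proof of Lemma 4.3 there. What is different is that we cut the matrix only once, and recognize the larger piece as another Circular ensemble.

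Besides textbook functional analysis, we use two results without proof: the matrix model of Killip and Nenciu and the G\"artner--Ellis theorem. We do not revisit the further results of \cite{MM} on the Schur flow and on entries with a general law.

Section \ref{sec:circular} computes the free energy of the lattice from that of the Circular ensemble. Section \ref{sec:proof} deduces Theorems \ref{thm:main} and \ref{thm:relation}. Appendix \ref{app} proves, for completeness, the known facts on the Circular ensemble that we need.

\section{Circular $\beta$ ensemble at high temperature}\label{sec:circular}

\subsection{Equilibrium measure and free energy}

The kernel $w$ belongs to $L^2(m)$ and has Fourier series $\sum_{\ell\ne0}e^{i\ell\theta}/|\ell|$. Hence
\begin{equation}\label{eq:positive}
 K1=0,\qquad \la g,Kg\ra\ge0\quad\text{for real }g\in L^2(m).
\end{equation}
Truncating the series approximates $K$ in norm by operators of finite rank on $C(\T)$, so $K$ is compact on $C(\T)$.

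Let $(\theta_1,\dots,\theta_n)$ have the law on $\T^n$ proportional to
\begin{equation}\label{eq:circular}
 \prod_{j<\ell}|e^{i\theta_j}-e^{i\theta_\ell}|^{2\beta/n}\,\di m^{\otimes n},
\end{equation}
and define
\[
 C_n(V,\beta)=\E\big[e^{-\sum_jV(\theta_j)}\big],\qquad F_C(V,\beta)=\inf_q\cF^V_\beta(q).
\]
The following statement is a consequence of \cite[Theorem 1.1 and Proposition 2.1]{HL}. A direct proof is in Appendix \ref{app}.

\begin{theorem}[cf.\ \cite{HL}]\label{thm:HL}
Let $\beta>0$ and $V\in C(\T)$.
\begin{enumerate}[i.]
\item There is exactly one pair $(p,c)$, with $p$ a positive continuous density and $c\in\R$, such that
\begin{equation}\label{eq:EL}
 \log p+\beta Kp+V=c .
\end{equation}
The density $p=p_\beta^V$ is the unique minimizer of $\cF_\beta^V$.
\item $-\frac1n\log C_n(V,\beta)\to F_C(V,\beta)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:smooth}
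The maps $(V,\beta)\mapsto p^V_\beta\in C(\T)$ and $(V,\beta)\mapsto F_C(V,\beta)$ are of class $C^\infty$ on $C(\T)\times(0,\infty)$. For $f\in C(\T)$,
\begin{equation}\label{eq:dV}
 \partial_tF_C(V+tf,\beta)\big|_{t=0}=\int_\T f\,\di\mu_\beta^V .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:HL}, the pair $(\log p,c)$ is the only zero of the map
\[
 C(\T)\times\R\to C(\T)\times\R,\qquad (u,c)\mapsto\big(u+\beta Ke^u+V-c,\ \la e^u,1\ra-1\big),
\]
which is smooth jointly in $(u,c,V,\beta)$. Its differential in $(u,c)$ at this zero is
\[
 (v,s)\mapsto\big(v+\beta K(pv)-s,\ \la p,v\ra\big),
\]
a compact perturbation of the identity. If $(v,s)$ is in its kernel, pairing the first component with $pv$ gives
\[
 \la p,v^2\ra+\beta\la pv,K(pv)\ra=s\la p,v\ra=0 .
\]
By \eqref{eq:positive} this forces $v=0$, and then $s=0$. The differential is thus invertible, by the Fredholm alternative. The implicit function theorem shows that $\log p$ and $c$ are smooth in $(V,\beta)$. Hence so are $p$ and $F_C=\cF_\beta^V(p)$.

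Finally, $F_C(V+tf,\beta)\le\cF_\beta^{V+tf}(p_\beta^V)=F_C(V,\beta)+t\la f,p_\beta^V\ra$ for all real $t$, with equality at $t=0$. The two sides therefore have the same derivative at $0$, which is \eqref{eq:dV}.
\end{proof}

\subsection{Relation with the free energy of the Ablowitz--Ladik lattice}

For $s>0$ let $\sigma_s$ be the probability measure $\frac s\pi(1-|\alpha|^2)^{s-1}\di^2\alpha$ on $\D$, and let $\sigma_0$ be the uniform law on $\partial\D$. In the notation of \cite{KN,MM}, $\sigma_s=\Theta_{2s+1}$. Since $(1-|\alpha|^2)^{t-s}\le1$ for $t\ge s$, we have the inequality between measures
\begin{equation}\label{eq:domination}
 \sigma_t\le\frac ts\,\sigma_s,\qquad 0<s\le t .
\end{equation}
We normalize the partition function in \eqref{eq:GGE} as
\[
 A_N(V,\beta)=\frac{Z_N^{AL}(V,\beta)}{Z^{AL}_N(0,\beta)}=\int_{\D^N}e^{-\Tr V(\cE)}\,\di\sigma_\beta^{\otimes N}.
\]
For even $n$, $\alpha_1,\dots,\alpha_{n-1}\in\D$ and $|\alpha_n|=1$, consider the unitary matrix
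\[
 E(\alpha_1,\dots,\alpha_n)=\diag(\Xi_1,\Xi_3,\dots,\Xi_{n-1})\,\diag(1,\Xi_2,\dots,\Xi_{n-2},\overline\alpha_n).
\]

\begin{theorem}[{\cite[Theorem 1.2]{KN}}]\label{thm:KN}
Let $\varepsilon>0$, and let $\alpha_j\sim\sigma_{\varepsilon(n-j)}$, $1\le j\le n$, be independent. Then the eigenvalues of $E(\alpha_1,\dots,\alpha_n)$ have the law \eqref{eq:circular} with $\beta=\varepsilon n$.
\end{theorem}

Discarding the first entries of such a sequence leaves a sequence of the same kind, with the same $\varepsilon$. This leads to the main estimate.

\begin{lemma}\label{lem:cut}
Let $V=\sum_\ell v_\ell e^{i\ell\theta}$ be a real trigonometric polynomial, and $\kappa=6\sum_\ell|\ell v_\ell|$. Let $n,N\ge2$ be even, let $\varepsilon>0$, and put $a=\varepsilon n$, $b=\varepsilon(n+N)$. Then
\begin{equation}\label{eq:cut}
 e^{-\kappa}\Big(\frac ab\Big)^NA_N(V,b)\ \le\ \frac{C_{n+N}(V,b)}{C_n(V,a)}\ \le\ e^{\kappa}\Big(\frac ba\Big)^NA_N(V,a).
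\end{equation}
\end{lemma}

\begin{proof}
Take independent $\alpha_j\sim\sigma_{\varepsilon(N+n-j)}$, $1\le j\le N+n$, and set
\[
 U=E(\alpha_1,\dots,\alpha_{N+n}),\qquad \cE=\cE(\alpha_1,\dots,\alpha_N),\qquad E'=E(\alpha_{N+1},\dots,\alpha_{N+n}).
\]
By Theorem \ref{thm:KN}, $\E[e^{-\Tr V(U)}]=C_{n+N}(V,b)$ and $\E[e^{-\Tr V(E')}]=C_n(V,a)$.

Both $U$ and $W=\cE\oplus E'$ are defined as products of two unitary matrices. The left factors coincide, and the right factors differ only in rows $1$, $N$ and $N+1$. So for $\ell\ge1$, each term of
\[
 U^\ell-W^\ell=\sum_{j=0}^{\ell-1}U^j(U-W)W^{\ell-1-j}
\]
has rank at most $3$ and norm at most $2$. This gives $|\Tr U^\ell-\Tr W^\ell|\le6|\ell|$, which extends to negative $\ell$ by conjugation. Therefore
\[
 |\Tr V(U)-\Tr V(\cE)-\Tr V(E')|\le\kappa .
\]
As $\cE$ and $E'$ are independent, we obtain
\[
 e^{-\kappa}\,\E\big[e^{-\Tr V(\cE)}\big]\le\frac{C_{n+N}(V,b)}{C_n(V,a)}\le e^\kappa\,\E\big[e^{-\Tr V(\cE)}\big].
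\]
Each of $\alpha_1,\dots,\alpha_N$ has a law $\sigma_s$ with $a\le s\le b$, and $\frac ab\sigma_b\le\sigma_s\le\frac ba\sigma_a$ by \eqref{eq:domination}. Applying these bounds to each of the $N$ variables gives \eqref{eq:cut}.
\end{proof}

Define
\begin{equation}\label{eq:FAL}
 F_{AL}(V,\beta)=\partial_\beta\big(\beta F_C(V,\beta)\big).
\end{equation}
By Lemma \ref{lem:smooth}, this function is smooth on $C(\T)\times(0,\infty)$. We now show that it is the free energy of the lattice.

\begin{theorem}\label{thm:free}
For every $\beta>0$ and $V\in C(\T)$,
\[
 \lim_{N\to\infty}-\frac1N\log A_N(V,\beta)=F_{AL}(V,\beta).
\]
\end{theorem}

\begin{proof}
The maps $V\mapsto\frac1N\log A_N(V,\beta)$ are $1$-Lipschitz on $C(\T)$, and $F_{AL}$ is continuous. We may therefore assume that $V$ is a trigonometric polynomial. Write $G(s)=sF_C(V,s)$.

Fix an integer $k\ge1$ and numbers $0<a<b$ with $b/a=1+1/k$. Lemma \ref{lem:cut} applies to them with $n=kN$ and $\varepsilon=a/n$. By Theorem \ref{thm:HL},
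\[
 -\frac1N\log\frac{C_{(k+1)N}(V,b)}{C_{kN}(V,a)}\ \xrightarrow[N\to\infty]{}\ (k+1)F_C(V,b)-kF_C(V,a)=\frac{G(b)-G(a)}{b-a}.
\]
The two inequalities in \eqref{eq:cut} thus give
\begin{align*}
 \limsup_N-\frac1N\log A_N(V,a)&\le\frac{G(b)-G(a)}{b-a}+\log\frac ba,\\
 \liminf_N-\frac1N\log A_N(V,b)&\ge\frac{G(b)-G(a)}{b-a}-\log\frac ba .
\end{align*}
Choose $a=\beta$ in the first line and $b=\beta$ in the second, and let $k\to\infty$. Both right-hand sides tend to $G'(\beta)=F_{AL}(V,\beta)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Passing from a differentiable free energy to an LDP for random measures is classical; see for instance \cite{Kifer}. We use the G\"artner--Ellis theorem in the following form.

\begin{theorem}[{\cite[Corollary 4.6.14]{DZ}}]\label{thm:GE}
Let $\xi_N$ be random elements of $\cP(\T)$. Suppose that
\[
 \Lambda(f)=\lim_N\frac1N\log\E\big[e^{N\int f\,\di\xi_N}\big]
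\]
exists for every $f\in C(\T)$, and that $\Lambda$ is Gateaux differentiable on $C(\T)$. Then $\xi_N$ satisfies an LDP at speed $N$ with the good convex rate function
\begin{equation}\label{eq:rate}
 J(\mu)=\sup_{f\in C(\T)}\Big\{\int_\T f\,\di\mu-\Lambda(f)\Big\}.
\end{equation}
\end{theorem}

The result in \cite{DZ} concerns exponentially tight laws on a locally convex Hausdorff space. Here that space consists of the finite signed measures with the weak topology, and its dual is $C(\T)$. Our laws live on the compact subset $\cP(\T)$, so they are exponentially tight and the LDP restricts to $\cP(\T)$.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:relation}]
Take $\xi_N=\mu_N(\cE)$ under $\mathbb P^{V,\beta}_{AL,N}$. By Theorem \ref{thm:free},
\[
 \Lambda(f)=\lim_N\frac1N\log\frac{A_N(V-f,\beta)}{A_N(V,\beta)}=F_{AL}(V,\beta)-F_{AL}(V-f,\beta).
\]
This is a smooth function of $f$. Theorem \ref{thm:GE} gives point a, with $J_\beta^V$ defined by \eqref{eq:rate}.

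The good rate function of an LDP attains its infimum, which is $0$. Let $\nu$ be any minimizer and let $f\in C(\T)$. By \eqref{eq:rate}, $t\int f\,\di\nu\le\Lambda(tf)$ for all real $t$, with equality at $t=0$. Differentiating at $0$, and using \eqref{eq:FAL} and \eqref{eq:dV}, we find
\[
 \int_\T f\,\di\nu=\partial_t\Lambda(tf)\big|_{t=0}
 =\partial_t\partial_\beta\big(\beta F_C(V+tf,\beta)\big)\big|_{t=0}
 =\partial_\beta\Big(\beta\int_\T f\,\di\mu_\beta^V\Big).
\]
The two derivatives commute because $F_C$ is smooth. The right-hand side does not depend on $\nu$, so the minimizer is unique. This proves point b and Theorem \ref{thm:relation}.

For $\delta>0$, the set $\{\mu:d(\mu,\nu_\beta^V)\ge\delta\}$ is compact. On it $J_\beta^V$ is positive and lower semicontinuous, hence bounded away from $0$. By the LDP, the probability that $d(\mu_N(\cE),\nu_\beta^V)\ge\delta$ decays exponentially in $N$. The Borel--Cantelli lemma gives almost sure convergence, and convergence in $L^1$ follows since $d$ is bounded. This is point c.
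\end{proof}

\begin{remark}
The proof gives slightly more. By Lemma \ref{lem:smooth}, $\nu^V_\beta$ has the continuous density $\partial_\beta(\beta p_\beta^V)$, which depends smoothly on $(V,\beta)$ in the supremum norm.
\end{remark}

\appendix
\section{Technical Results}\label{app}

\subsection*{Proof of Theorem \ref{thm:HL}}

The arguments below are standard for mean-field models with a positive definite interaction.

\emph{Point i.} Let $\mathcal Q$ be the closed convex set of continuous densities bounded by $4^\beta e^{2\|V\|_\infty}$. For $q\in\mathcal Q$ put
\[
 Tq=\frac{e^{-V-\beta Kq}}{\la e^{-V-\beta Kq},1\ra}.
\]
The numerator is at most $4^\beta e^{\|V\|_\infty}$, because $w\ge-\log4$. The denominator is at least $e^{-\|V\|_\infty}$, by Jensen's inequality and $\la Kq,1\ra=0$. So $T$ maps $\mathcal Q$ continuously into itself, and its image is relatively compact because $K$ is compact. Schauder's theorem provides a fixed point, which solves \eqref{eq:EL} for some $c$.

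Now let $(p,c)$ be any solution of \eqref{eq:EL}, so that
\begin{equation}\label{eq:value}
 \cF_\beta^V(p)=c-\frac\beta2\la p,Kp\ra .
\end{equation}
For bounded $q\ge0$, \eqref{eq:positive} gives $\la q,Kq\ra\ge2\la q,Kp\ra-\la p,Kp\ra$. This extends to every density $q$ by truncation and monotone convergence, since $w$ is bounded below. With \eqref{eq:EL} it yields
\[
 \cF^V_\beta(q)\ge\la\log q+\beta Kp+V,q\ra-\frac\beta2\la p,Kp\ra=\cF^V_\beta(p)+\int_\T q\log\frac qp\,\di m .
\]
The last integral is a relative entropy, so it is positive unless $q=p$ almost everywhere. Hence $p$ is the unique minimizer. In particular the solution $(p,c)$ is unique.

\emph{Point ii.} We have $C_n(V,\beta)=Q_n(V)/Q_n(0)$, where
\[
 Q_n(V)=\int_{\T^n}\exp\Big(-\frac\beta{2n}\sum_{j\ne\ell}w(\theta_j-\theta_\ell)-\sum_jV(\theta_j)\Big)\di m^{\otimes n}.
\]
For $V=0$ the solution of \eqref{eq:EL} is $(1,0)$, so $F_C(0,\beta)=0$. It is therefore enough to prove that $\frac1n\log Q_n(V)\to-F_C(V,\beta)$ for every $V$. Let $p=p_\beta^V$. Jensen's inequality for the measure $(pm)^{\otimes n}$ gives the lower bound
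\[
 \frac1n\log Q_n(V)\ge-\frac{\beta(n-1)}{2n}\la p,Kp\ra-\la V+\log p,p\ra\ge-F_C(V,\beta).
\]

For the upper bound, let $0<r<1$ and let $K_r$ be the convolution with
\[
 w_r(\theta)=-2\log|1-re^{i\theta}|=\sum_{\ell\ne0}\frac{r^{|\ell|}}{|\ell|}e^{i\ell\theta}.
\]
From $|1-re^{i\theta}|^2\ge r|1-e^{i\theta}|^2$ we get $w\ge w_r+\log r$. The kernel $w_r$ is continuous and positive semidefinite. Testing it on the signed measure $\sum_j\delta_{\theta_j}-npm$, and removing the diagonal terms, we obtain
\[
 \sum_{j\ne\ell}w(\theta_j-\theta_\ell)\ge n^2\log r-nw_r(0)+2n\sum_jK_rp(\theta_j)-n^2\la p,K_rp\ra .
\]
With this bound the integral factorizes, and
\[
 \limsup_n\frac1n\log Q_n(V)\le-\frac\beta2\log r+\frac\beta2\la p,K_rp\ra+\log\int_\T e^{-V-\beta K_rp}\,\di m .
\]
As $r\to1$, $w_r\to w$ in $L^2(m)$, so $K_rp\to Kp$ uniformly. By \eqref{eq:EL} and \eqref{eq:value}, the right-hand side tends to $\frac\beta2\la p,Kp\ra-c=-F_C(V,\beta)$. \qed

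\end{document}
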